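\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Bb}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Vg}{V_{\rm g}}
\newcommand{\BE}{{\rm BE}_n}
\newcommand{\Ln}{{\rm L}_n}
\newcommand{\one}{\mathbf 1}

\title{Optimal Dimension Thresholds for Debiased Functional Estimation in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to constants, the dimension at which a Gevrey-$\alpha$ functional of a Banach-valued mean ceases to be $\sqrt n$-estimable. The threshold for the strong variance is $n/\log^{2\alpha-2}n$ in Hilbert and type~2 spaces and $n/\log^{2\alpha-1}n$ over all Banach spaces. Chang and Kuchibhotla had shown that $n/\log^{2\alpha}n$ suffices. For precision matrix functionals and projection parameters under fourth-moment conditions, we give polynomial-time estimators that are $\sqrt n$-consistent when $d\le cn$ and efficient when $d=o(n)$. The dimension enters their Berry--Esseen bound through the term $d/n$, and no estimator can improve this term.
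\end{abstract}

\section{Introduction}
Let $W$ be a random element of a separable Banach space $\Bb$ with mean $\theta$, and let $f$ be a known real functional. We observe $N=2n$ independent copies of $W$. How high can the dimension be before $f(\theta)$ can no longer be estimated as accurately as its linearization at $\theta$?

Two examples motivate the question. For a random pair $(X,Y)\in\R^d\times\R$ with $\Sigma=\E[XX^\top]$, they are the precision matrix functional $\eta_1^\top\Sigma^{-1}\eta_2$ and the contrast $\eta^\top\Sigma^{-1}\E[XY]$ of the best linear predictor. No linear model and no sparsity is assumed. For functionals of finite smoothness the critical dimension is a power of $n$ smaller than one. These two examples are analytic, and so belong to the case $\alpha=1$ of the Gevrey scale
\begin{equation}\label{eq:gevrey}
\|\D^kf(x)\|\le AR^k(k!)^\alpha,\qquad k\ge1 .
\end{equation}
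We find the critical dimension for every $\alpha\ge1$.

\subsection{Related Works}
For $m$-smooth functionals in the Gaussian shift model, the minimax rate $n^{-1/2}+(d/n)^{m/2}$ is studied in \cite{Nem,KZ}. Estimators built from Taylor expansions go back to the higher-order influence functions of \cite{RLTV}. They were developed with degenerate $U$-statistics in Hilbert spaces in \cite{ZLZ}, and with independent blocks of data in Banach spaces in \cite{KL}.

The closest work is that of Chang and Kuchibhotla \cite{CK}, whose cross-fitted estimator we adapt. Write $V=\E\|W-\theta\|^2$. Given a pilot estimator with error $r_n\lesssim\log^{1-\alpha}n$, their Theorems~3.1 and~3.2 give the parametric rate and asymptotic normality under \eqref{eq:gevrey} when $V\lesssim n/\log^{2\alpha}n$. The Berry--Esseen bound is of order $n^{-1/2}+(V/n)^{1/3}$. A separate combinatorial analysis treats the two matrix examples when $d\log^2n=o(n)$. Under fourth moments alone, the pilot they use in that regime is not computationally tractable.

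Other results on the matrix examples cover smaller ranges or narrower models. The bias correction of \cite{CKR} reaches $d=o(n^{2/3})$. The empirical and stabilized higher-order influence function estimators \cite{LMNR,LLGL} are analyzed for bounded data and $d\lesssim n/\log^3n$. Lu \cite{Lu} obtains minimax rates for $d>n$, in a correctly specified linear model whose whitened design has independent entries.

\subsection{Contributions}
The table compares our results with \cite{CK}. Each entry of the last column is matched by a lower bound that holds for all estimators.
\begin{center}
\begin{tabular}{lll}
\toprule
 & \cite{CK} & This paper\\
\midrule
Parametric rate, any Banach space & $V\lesssim n/\log^{2\alpha}n$ & $V\lesssim n/\log^{2\alpha-1}n$\\
Parametric rate, type 2 spaces & $V\lesssim n/\log^{2\alpha}n$ & $V\lesssim n/\log^{2\alpha-2}n$\\
Efficiency, matrix examples & $d\log^2n=o(n)$ & $d=o(n)$\\
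Dimension term in the Berry--Esseen bound & $(d/n)^{1/3}$ & $d/n$\\
\bottomrule
\end{tabular}
\end{center}

The first contribution is a variance bound for symmetric multilinear forms. The second moment of such a form depends on the data only through their covariance. It can therefore be computed for Gaussian data, where symmetry saves a factorial. This one bound yields the thresholds and also covers both matrix examples.

The second is the Berry--Esseen bound, whose proof uses that cross-fitting produces, up to a negligible error, a sum of two independent statistics. The third is a set of matching lower bounds. The fourth is computational: the estimator runs in polynomial time with no product structure on the derivatives, and we give a tuning-free polynomial-time pilot for the matrix examples.

We do not identify the constants in the thresholds. In the regime $d\asymp n$ we prove $\sqrt n$-consistency for $d\le cn$ and the impossibility of efficiency, but no limit law.

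\subsection{Notation and Preliminaries}
We write $\D^kf$ for the $k$th Fr\'echet derivative and $\|T\|=\sup_{\|h_i\|\le1}|T[h_1,\dots,h_k]|$ for the norm of a $k$-linear form. The Euclidean norm is $|\cdot|$, matrices carry the operator norm, and $\|\cdot\|_2$ is the $L_2$ norm of a random variable. The letters $c,C$ denote universal positive constants unless stated otherwise.

Assume $\E\|W\|^2<\infty$. Let $G$ be a centered Gaussian element of $\Bb$ with the covariance of $W$, and set
\[
\nu=\sup_{\|u\|_*\le1}\E\langle W-\theta,u\rangle^2,\qquad V=\E\|W-\theta\|^2,\qquad \Vg=\E\|G\|^2,
\]
with $\Vg=\infty$ if no such $G$ exists. In a Hilbert space $\Vg=V$. In a space of type 2, $\Vg$ is at most $V$ times a constant depending on the space \cite[Chapter~9]{LT}. Define
\[
V_*=\min\{V,\Vg\},\qquad \Lambda_k=\min\{kV,\ \Vg+2k\nu\}.
\]
Since $\nu\le V_*$, we have $k\nu\le\Lambda_k\le3kV_*$.

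\subsection{Problem Setup and Methods}
Split the sample into halves $\Sc_1,\Sc_2$ of size $n$, and compute from them pilot estimators $\hat\theta_{\Sc_1},\hat\theta_{\Sc_2}$ of $\theta$. Fix integers $2\le s\le M$ with $M$ dividing $n$. Cut $\Sc_1$ into $M$ blocks of equal size, with means $\bar W_{(1)},\dots,\bar W_{(M)}$. For a symmetric $k$-linear form $T$ and $b\in\Bb$, put
\[
T[\bar U^{(k)}(b)]=\binom Mk^{-1}\sum_{j_1<\dots<j_k}T[\bar W_{(j_1)}-b,\dots,\bar W_{(j_k)}-b].
\]
The estimator is
\begin{equation}\label{eq:est}
\hat f=\tfrac12\{\hat f(\Sc_1,\Sc_2)+\hat f(\Sc_2,\Sc_1)\},\qquad
\hat f(\Sc_1,\Sc_2)=\sum_{k=0}^s\frac{\D^kf(\hat\theta_{\Sc_2})[\bar U^{(k)}(\hat\theta_{\Sc_2})]}{k!}.
\end{equation}
It is defined arbitrarily if a pilot falls outside the domain of $f$. The choice $M=n$ gives the estimator of \cite{CK}, so our upper bounds apply to it. The choice $M=s=\lceil\log n\rceil$ gives a polynomial-time estimator. If this $M$ does not divide $n$, drop fewer than $M$ observations from each half. That changes $\sqrt N$ by a factor $1+O(n^{-1}\log n)$, which is absorbed in all bounds below.

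\section{Results for Infinitely Differentiable Functionals}
\begin{assumption}\label{as:main}
The functional $f$ has $s+1$ continuous derivatives on a neighborhood of the closed ball $B(\theta,r_n)$, and \eqref{eq:gevrey} holds on that ball for $1\le k\le s+1$. Each pilot lies in $B(\theta,r_n)$ with probability at least $1-\delta_n$. Finally,
\begin{equation}\label{eq:cond}
Rs^{\alpha-1}(r_n+\lambda_n)\le\tfrac18,\qquad\text{where }\lambda_n=\sqrt{6\Lambda_s/n}.
\end{equation}
\end{assumption}
Let $\Ec$ be the event that both pilots lie in $B(\theta,r_n)$.

\subsection{Moment Bounds}
The analyses in \cite{KL,CK} bound the second moment below by $\|T\|^2\nu V^{k-1}$, which does not use symmetry.

\begin{lemma}\label{lem:key}
For $k\ge1$ and every bounded symmetric $k$-linear form $T$,
\[
\E\,T[W_1-\theta,\dots,W_k-\theta]^2\le\frac{\|T\|^2\,\nu\,\Lambda_k^{k-1}}{(k-1)!}.
\]
\end{lemma}
Besides the factorial, the lemma allows $V$ to be replaced by $\Vg$, which may be much smaller. For $W=XX^\top$ with $X$ isotropic and of bounded kurtosis, in the operator norm, $V\ge(d-1)^2$ while $\Vg\lesssim d$.

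\begin{theorem}\label{thm:moment}
Under Assumption~\ref{as:main}, with $\bar W_N$ the full sample mean,
\[
\big\|\big(\hat f-f(\theta)-\D f(\theta)[\bar W_N-\theta]\big)\one_\Ec\big\|_2\le C2^\alpha AR^2\frac{\sqrt{\nu V_*}}{n}+A8^{-s}.
\]
In particular, $\|(\hat f-f(\theta))\one_\Ec\|_2\le C2^\alpha AR\sqrt{\nu/n}+A8^{-s}$.
\end{theorem}

Fix $\alpha,A,R$, let $\nu$ be bounded, and take $s=\lceil\log n\rceil$, so that $8^{-s}\le n^{-2}$. For large $n$ and a small $c=c(\alpha,R)$, condition \eqref{eq:cond} holds if $r_n\le c\log^{1-\alpha}n$ and
\begin{equation}\label{eq:thresholds}
\Vg\le\frac{cn}{\log^{2\alpha-2}n}\qquad\text{or}\qquad V\le\frac{cn}{\log^{2\alpha-1}n}.
\end{equation}
The rate asked of the pilot is the same as in \cite{CK}. In a space of type~2 the sample mean is an adequate pilot whenever $V=o(n/\log^{2\alpha-2}n)$, by Chebyshev's inequality.

\subsection{Asymptotic Normality}
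Let $\sigma_f^2={\rm Var}(\D f(\theta)[W])>0$ and $\xi=\D f(\theta)[W-\theta]/\sigma_f$. For an estimator $\tilde f$, define
\[
\BE(\tilde f)=\sup_{t\in\R}\Big|\Pb\Big(\frac{\sqrt N(\tilde f-f(\theta))}{\sigma_f}\le t\Big)-\Phi(t)\Big|,\qquad
\Ln=\E\min\Big\{\xi^2,\frac{|\xi|^3}{\sqrt n}\Big\}.
\]
The quantity $\Ln$ is the classical Berry--Esseen term of the linear statistic. It tends to zero exactly under Lindeberg's condition, and $\Ln\le n^{-\epsilon/2}\E|\xi|^{2+\epsilon}$ for $0<\epsilon\le1$.

\begin{theorem}\label{thm:BE}
Suppose Assumption~\ref{as:main} holds with $s\ge\log n$, and put $Q=2^\alpha AR^2/\sigma_f$. Then
\[
\BE(\hat f)\le C\Big\{\Ln+\frac{Q\nu}{\sqrt n}+\frac{Q^2\nu V_*}{n}+\frac{(A/\sigma_f)^{2/3}}{n}\Big\}+2\delta_n .
\]
\end{theorem}
When $A,Q,\nu,1/\sigma_f$ and $\E|\xi|^3$ are bounded, the bound is $O(n^{-1/2}+V_*/n+\delta_n)$. The estimator is then asymptotically normal with the efficient variance $\sigma_f^2$ throughout \eqref{eq:thresholds}, provided $V_*=o(n)$ and $\delta_n\to0$. The proviso $V_*=o(n)$ is a restriction only for $\alpha=1$, where Proposition~\ref{prop:nec} shows that it is needed.

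\subsection{Lower Bounds}
Both conditions in \eqref{eq:thresholds} are sharp up to the value of $c$.

\begin{theorem}\label{thm:lower}
Fix $\alpha\ge1$, $R>0$, $c_0\in(0,1]$ and $\gamma\in(0,1/2)$. There is a constant $C$, depending on these, such that the following holds for all large $n$. In each case below there are a finite-dimensional normed space $\Bb$, a functional $f$ satisfying \eqref{eq:gevrey} on all of $\Bb$ with $A=1$, and a family $\mathcal P$ of laws with $\nu\le2$ and $\|\theta\|\le c_0\log^{1-\alpha}n$, for which
\[
\inf_{\tilde f}\sup_{P\in\mathcal P}\Pb_P\big(|\tilde f-f(\theta)|\ge n^{-\gamma}\big)\ge\tfrac13 .
\]
\begin{enumerate}
\item[(i)] $\Bb$ is Euclidean, the laws are $\mathcal N(\theta,I)$, and $V=\Vg=\dim\Bb\le Cn/\log^{2\alpha-2}n$.
\item[(ii)] Every $P\in\mathcal P$ has $V\le Cn/\log^{2\alpha-1}n$.
\end{enumerate}
\end{theorem}
In both cases the constant pilot $0$ has error at most $c_0\log^{1-\alpha}n$, so the failure is caused by the variance alone. The extra logarithm in general Banach spaces is therefore real.

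For $\alpha>1$ we can also describe the rate beyond the threshold. Consider the model $\mathcal N(\theta,I_d)$ with $\log n\le d\le c_\alpha n$ and $A=R=1$. Use the sample mean as pilot and the largest $s\le\log n$ allowed by \eqref{eq:cond}. Theorem~\ref{thm:moment} then gives the error
\[
O_P\big(n^{-1/2}+\exp\{-c'_\alpha(n/d)^{1/(2\alpha-2)}\}\big).
\]
The exponent has the right order.

\begin{proposition}\label{prop:rate}
Let $\alpha>1$ and $5\le d\le n$. Some $f$ satisfying \eqref{eq:gevrey} on $\R^d$ with $A=R=1$ has, in the model $\mathcal N(\theta,I_d)$,
\[
\inf_{\tilde f}\sup_{|\theta|\le1}\Pb_\theta\Big(|\tilde f-f(\theta)|\ge\exp\{-C_\alpha(n/d)^{1/(2\alpha-2)}\}\Big)\ge\tfrac13 .
\]
\end{proposition}

\section{Applications}\label{sec:appl}
Throughout this section $M=s=\lceil\log n\rceil$, the matrix $\Sigma=\E[XX^\top]$ is invertible, and $Z=\Sigma^{-1/2}X$. The only assumption on the covariates is
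\begin{equation}\label{eq:kurt}
\E\langle u,Z\rangle^4\le K^4\qquad\text{for all unit vectors }u\in\R^d .
\end{equation}
The constants $c_K,C_K$ depend only on $K$.

\subsection{Precision Matrix Estimation}
The pilot is a trimmed Gram matrix. Start from $I=\{1,\dots,n\}$. While some $i\in I$ has leverage
\[
X_i^\top\Big(\sum_{j\in I}X_jX_j^\top\Big)^{+}X_i>\sqrt{d/n},
\]
where $^+$ is the pseudo-inverse, remove the smallest such $i$. Return $\tilde\Sigma=n^{-1}\sum_{j\in I}X_jX_j^\top$. This kind of outlier removal is due to Dunagan and Vempala \cite{DV}. The affine-invariant guarantee in \cite{OR} needs $n\gtrsim d\log d$, and the next result avoids that logarithm.

\begin{proposition}\label{prop:pilot}
Under \eqref{eq:kurt}, if $d\le c_Kn$, then $\|\Sigma^{-1/2}\tilde\Sigma\Sigma^{-1/2}-I_d\|\le1/32$ with probability at least $1-C_K/n$.
\end{proposition}

Let $\hat\omega$ be the estimator \eqref{eq:est} of $\omega=\eta_1^\top\Sigma^{-1}\eta_2$, with $W=XX^\top$ and this pilot. Its asymptotic variance will be $\sigma_\omega^2={\rm Var}(\eta_1^\top\Sigma^{-1}XX^\top\Sigma^{-1}\eta_2)$. By homogeneity we may normalize $\eta_j^\top\Sigma^{-1}\eta_j=1$.

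\begin{theorem}\label{thm:PM}
Under \eqref{eq:kurt}, if $d\le c_Kn$, then for all $t>0$,
\[
\Pb\big(\sqrt n\,|\hat\omega-\omega|>t\big)\le C_K\Big(\frac1{t^2}+\frac1n\Big),\qquad
\BE(\hat\omega)\le C_K\Big\{\Ln+\frac1{(1\wedge\sigma_\omega)^2}\Big(\frac1{\sqrt n}+\frac dn\Big)\Big\}.
\]
\end{theorem}

\subsection{Estimation of Linear Regression Functional}
Let $\E Y^2<\infty$, $\beta=\Sigma^{-1}\E[XY]$ and $\varepsilon=Y-X^\top\beta$. Assume $0<\kappa^2:=\|\E[\varepsilon^2ZZ^\top]\|<\infty$. By H\"older's inequality, the moment conditions of \cite[Section~4.2]{CK} bound $\kappa$.

Let $\hat\beta_\eta$ be the estimator \eqref{eq:est} of $\eta^\top\beta$ with $W=(XX^\top,XY)$. The pilot is $(\tilde\Sigma,\tilde\Sigma\hat\beta_{\rm ols})$, where $\hat\beta_{\rm ols}$ is the least squares estimator on the same half of the sample. Normalize $\eta^\top\Sigma^{-1}\eta=1$, and let $\sigma_\beta^2=\E(\eta^\top\Sigma^{-1}X\varepsilon)^2\le\kappa^2$ be the sandwich variance.

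\begin{theorem}\label{thm:PP}
Under \eqref{eq:kurt}, if $d\le c_Kn$, then for all $t>0$,
\[
\Pb\big(\sqrt n\,|\hat\beta_\eta-\eta^\top\beta|>\kappa t\big)\le C_K\Big(\frac1{t^2}+\frac1n\Big),\qquad
\BE(\hat\beta_\eta)\le C_K\Big\{\Ln+\frac{\kappa^2}{\sigma_\beta^2}\Big(\frac1{\sqrt n}+\frac dn\Big)\Big\}.
\]
\end{theorem}

The term $d/n$ is unavoidable in both problems, even for Gaussian data.

\begin{proposition}\label{prop:nec}
Let $X\sim\mathcal N(0,I_d)$, $Y\mid X\sim\mathcal N(X^\top\beta,1)$ and $\eta=e_1$. Every estimator $\tilde\beta_1$ of $\beta_1$ satisfies
\[
\sup_{\beta\in\R^d}\BE(\tilde\beta_1)\ge\frac19\min\Big\{1,\frac{d-1}N\Big\}.
\]
For $X\sim\mathcal N(0,\Sigma)$ and $d\ge2$, every estimator $\tilde\omega$ of $e_1^\top\Sigma^{-1}e_2$ satisfies
\[
\sup_\Sigma\BE(\tilde\omega)\ge\frac19\min\Big\{1,\frac{d-2}N\Big\}-\frac1{2N}.
\]
\end{proposition}
Consider a class of laws that contains these Gaussian models, and on which $K$, $\E|\xi|^3$ and $\kappa/\sigma_\beta$ (or $1/\sigma_\omega$) are bounded. Over such a class, \emph{uniform asymptotic normality with the efficient variance is attainable if and only if $d=o(n)$}. For large $n$ and $d\ge\sqrt n$, the minimax value of $\BE$ is of order $\min\{1,d/n\}$.

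\subsection{Computation}
Write $h_j=\bar W_{(j)}-\hat\theta_{\Sc_2}$ and $h_J=\sum_{j\in J}h_j$. The polarization identity
\[
k!\,T[h_{j_1},\dots,h_{j_k}]=\sum_{J\subseteq\{j_1,\dots,j_k\}}(-1)^{k-|J|}T[h_J,\dots,h_J]
\]
reduces $\hat f(\Sc_1,\Sc_2)$ to at most $M2^M$ derivatives of $f$ along lines. Since $2^M\le2n^{\log2}$, the computation is polynomial whenever such derivatives can be evaluated in polynomial time.

The matrix examples admit a direct recursion over subsets. Write the pilot as $(\tilde\Sigma,\tilde b)$ and $h_j=(H_j,b_j)$. For the precision matrix take $\tilde b=\eta_2$, $b_j=0$ and $\eta=\eta_1$. Differentiating the equation $Hv=b$ shows that the mixed derivatives of $v=H^{-1}b$ in the directions $(h_j)_{j\in J}$ satisfy
\[
v_\emptyset=\tilde\Sigma^{-1}\tilde b,\qquad v_J=\tilde\Sigma^{-1}\sum_{j\in J}\big(b_j\one\{|J|=1\}-H_jv_{J\setminus\{j\}}\big).
\]
Then $\hat f(\Sc_1,\Sc_2)=\sum_{J\subseteq[M]}\frac{(M-|J|)!}{M!}\,\eta^\top v_J$. Given the pilot, this takes $O(nd^2)$ arithmetic operations, the same order as least squares.

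\appendix
\section{Proofs of Main Results}
In this appendix $X_i=W_i-\theta$.

\subsection{Proof of Lemma~\ref{lem:key}}
Given $X_1,\dots,X_{k-1}$, the form is a linear functional of $X_k$ with norm at most $\|T\|\prod_{i<k}\|X_i\|$. Hence its second moment is at most $\|T\|^2\nu V^{k-1}$. Since $(k-1)!\le k^{k-1}$, this proves the bound with $kV$ in place of $\Lambda_k$, and it settles $k=1$.

Now let $\Vg<\infty$ and $j=k-1\ge1$. Let $G,G_1,G_2,\dots$ be independent copies of $G$. Conditioning on all arguments but one, we can replace each $X_i$ in turn by $G_i$:
\[
\E\,T[X_1,\dots,X_k]^2=\E\,T[G_1,\dots,G_k]^2 .
\]
Next, every bounded symmetric $j$-linear form $S$ satisfies
\begin{equation}\label{eq:chaos}
j!\,\E\,S[G_1,\dots,G_j]^2\le\E\,S[G,\dots,G]^2 .
\end{equation}
This is the Wiener chaos isometry, and here is a direct proof. Replace $G$ by $l^{-1/2}\sum_{i\le l}G_i$ and expand. The terms with distinct indices sum to $l^{-j/2}j!\sum_{i_1<\dots<i_j}S[G_{i_1},\dots,G_{i_j}]$. These summands are orthogonal to each other. Each is also orthogonal to every term with a repeated index, since such a term omits one of $i_1,\dots,i_j$. So the right side of \eqref{eq:chaos} is at least $l^{-j}(j!)^2\binom lj\E\,S[G_1,\dots,G_j]^2$. Let $l\to\infty$.

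Apply \eqref{eq:chaos} conditionally on $G_k$, and then integrate over $G_k$ first:
\[
j!\,\E\,T[G_1,\dots,G_k]^2\le\E\,T[G,\dots,G,G_k]^2\le\|T\|^2\nu\,\E\|G\|^{2j}.
\]
The Gaussian logarithmic Sobolev inequality implies that an $L$-Lipschitz function $F$ of a standard Gaussian vector has $(\E|F|^p)^{2/p}\le\E F^2+(p-2)L^2$ for $p\ge2$; see \cite{AS}. The norm $\|G\|$ is an increasing limit of such functions with $L^2\le\nu$. Thus $\E\|G\|^{2j}\le(\Vg+2k\nu)^j$, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:moment}}
Let $T$ be a symmetric $k$-linear form with $1\le k\le s$. By orthogonality,
\[
\E\,T[\bar U^{(k)}(\theta)]^2=\binom Mk^{-1}\Big(\frac Mn\Big)^k\E\,T[X_1,\dots,X_k]^2 .
\]
We have $\binom Mk\ge(M/k)^k$ and $k^k/(k-1)!\le ke^{k-1}\le6^{k-1}$. So Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:U}
\|T[\bar U^{(k)}(\theta)]\|_2\le\|T\|\sqrt{\nu/n}\,(6\Lambda_k/n)^{(k-1)/2}\le\|T\|\lambda_n^k .
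\end{equation}
Let $H_k=\D^kf(\theta)[\bar U^{(k)}(\theta)]/k!$, and let $H_k'$ be its analogue computed from $\Sc_2$. Define the oracle
\[
f^\circ=f(\theta)+\frac12\sum_{k=1}^s(H_k+H_k').
\]

\emph{Distance to the oracle.} Let $p$ be the Taylor polynomial of $f$ of degree $s$ at $\hat\theta_{\Sc_2}$. In \eqref{eq:est}, write each argument as $(\bar W_{(j)}-\theta)+(\theta-\hat\theta_{\Sc_2})$ and collect terms by their degree in the first summand. As in \cite[Proposition~1.1]{CK} and \cite{ZLZ}, this gives
\[
\hat f(\Sc_1,\Sc_2)=\sum_{k=0}^s\frac{\D^kp(\theta)[\bar U^{(k)}(\theta)]}{k!}.
\]
If $\|\hat\theta_{\Sc_2}-\theta\|\le r_n$, Taylor's theorem yields
\[
\|\D^kf(\theta)-\D^kp(\theta)\|\le AR^{s+1}((s+1)!)^\alpha\frac{r_n^{s+1-k}}{(s+1-k)!}.
\]
Apply \eqref{eq:U} conditionally on $\Sc_2$, sum over $0\le k\le s$ by the binomial theorem, and do the same for the other half. Since $(s+1)!\le s^{s+1}$ for $s\ge2$, condition \eqref{eq:cond} gives
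\begin{equation}\label{eq:rem}
\|(\hat f-f^\circ)\one_\Ec\|_2\le AR^{s+1}((s+1)!)^{\alpha-1}(r_n+\lambda_n)^{s+1}\le A8^{-s}.
\end{equation}

\emph{The oracle.} The linear part is $\frac12(H_1+H_1')=\D f(\theta)[\bar W_N-\theta]$. For $2\le k\le s$ we have $k!\le2s^{k-2}$, so
\begin{equation}\label{eq:coef}
\|\D^kf(\theta)\|/k!\le2^{\alpha-1}AR^2(Rs^{\alpha-1})^{k-2}.
\end{equation}
In \eqref{eq:U}, bound one factor $\Lambda_k$ by $3kV_*$ and the others by $\Lambda_s$. Then \eqref{eq:cond} gives
\begin{equation}\label{eq:Hk}
\|H_k\|_2\le2^{\alpha-1}AR^2\,\frac{\sqrt{18k\nu V_*}}{n}\,8^{2-k}.
\end{equation}
Summing over $k$ proves the first claim. The second follows because $\sigma_f\le AR\sqrt\nu$ and $R\sqrt{V_*/n}\le R\lambda_n\le1/8$.\qed

\subsection{Proof of Theorem~\ref{thm:BE}}
We prove the following bound, which does not involve the pilot:
\begin{equation}\label{eq:oracleBE}
\BE(f^\circ)\le C\big(\Ln+Q\nu/\sqrt n+Q^2\nu V_*/n\big).
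\end{equation}
By Chebyshev's inequality and the Lipschitz continuity of $\Phi$,
\begin{equation}\label{eq:perturb}
\BE(\hat f)\le\BE(f^\circ)+2\big(\sqrt N\,\|(\hat f-f^\circ)\one_\Ec\|_2/\sigma_f\big)^{2/3}+\Pb(\Ec^c).
\end{equation}
Together with \eqref{eq:rem} and $8^{-s}\le n^{-2}$, these two bounds give the theorem.

Put $L=n^{-1/2}\sum_{i\le n}\xi_i$ and $\Delta=\sqrt n\,\sigma_f^{-1}\sum_{k=2}^sH_k$. Then $\sqrt N(f^\circ-f(\theta))/\sigma_f$ is the sum of two independent copies of $L+\Delta$, divided by $\sqrt2$. Expanding the block means gives the Hoeffding decomposition
\[
\Delta=\sum_{J\subseteq[n],\,2\le|J|\le s}\Delta_J,\qquad \Delta_J=\frac{\sqrt n}{\sigma_f}\,c_J\,\D^{|J|}f(\theta)[(X_i)_{i\in J}],
\]
where $c_J\ge0$ and $\sum_{|J|=k}c_J=1/k!$. Let
\[
\rho=\Ln+\frac{Q\nu}{\sqrt n}+\sum_J4^{|J|}\|\Delta_J\|_2^2 .
\]
By \eqref{eq:Hk}, the last sum is at most $CQ^2\nu V_*/n$. It suffices to show $\BE(f^\circ)\le C\rho$, and we may assume $\rho\le1/16$. Note that $\rho\ge\Ln\ge3/(8\sqrt n)$, because $\E[\xi^2\one\{|\xi|\ge1/2\}]\ge3/4$. Define
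\[
\chi=\E e^{it\xi/\sqrt n},\qquad \varphi(t)=\E e^{it(L+\Delta)},\qquad D(t)=|\varphi(t)-e^{-t^2/2}|.
\]

\emph{Step 1: for all $t$, $D(t)\le C\rho t^2e^{t^2/20}$.} Taylor expansion gives
\[
|\chi^n-e^{-t^2/2}|\le\Ln(t^2+|t|^3)+\frac{t^4}{8n},\qquad|\varphi(t)-\chi^n|\le|t|\,|\E[e^{itL}\Delta]|+\frac{\rho t^2}2 .
\]
Let $u=\E[(e^{it\xi_1/\sqrt n}-1)X_1]$. By duality and Cauchy--Schwarz, its real and imaginary parts have norm at most $|t|\sqrt{\nu/n}$. For $|J|=k$, independence gives
\[
\E\big[e^{itL}\D^kf(\theta)[(X_i)_{i\in J}]\big]=\chi^{n-k}\D^kf(\theta)[u,\dots,u].
\]
Since $\Lambda_s\ge s\nu$, condition \eqref{eq:cond} implies $2Rs^{\alpha-1}\sqrt{\nu/n}\le1/(9\sqrt s)$. Using \eqref{eq:coef} and $s^j\ge j!$ for $j\le s$,
\[
|\E[e^{itL}\Delta]|\le\frac{2Q\nu t^2}{\sqrt n}\sum_{j=0}^{s-2}\Big(\frac{|t|}{9\sqrt s}\Big)^j\le2\rho t^2\sum_{j\ge0}\frac{(|t|/9)^j}{\sqrt{j!}}\le3\rho t^2e^{t^2/81}.
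\]
The last inequality is Cauchy--Schwarz with weights $2^{-j}$. This proves Step~1.

\emph{Step 2: for $|t|\le1/(16\rho)$, $D(t)\le C(e^{-t^2/9}+\rho^{3/4})$.} We use the blocking device of van Zwet \cite{vZ}. Let $p=1-|\chi|^2=\E[1-\cos(t(\xi_1-\xi_2)/\sqrt n)]$. The inequality $1-\cos y\ge\frac12y^2-\frac12\min\{y^2,|y|^3\}$ gives
\[
p\ge\frac{t^2}n\big(1-8(1\vee|t|)\Ln\big)\ge\frac{t^2}{2n}.
\]
Fix $1\le m\le n$ and put $x=mt^2/n$. Let $I$ consist of the $m$ indices $i$ with the smallest values of $\sum_{J\ni i}2^{|J|}\|\Delta_J\|_2^2$. Over all $i\le n$, these values sum to at most $\rho$. Set $\Delta_{(j)}=\sum_{|J\cap I|=j}\Delta_J$. Then
\[
\sum_{j\ge1}2^j\|\Delta_{(j)}\|_2^2\le m\rho/n .
\]
Let $L_I$ be the part of $L$ indexed by $I$. The variable $F=e^{it(L-L_I+\Delta_{(0)})}$ does not depend on the observations in $I$. Expanding the exponential in $\sum_{j\ge1}\Delta_{(j)}$,
\[
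|\varphi(t)|\le|\chi|^m+|t|\sum_{j\ge1}|\E[e^{itL_I}F\Delta_{(j)}]|+\frac{x\rho}2 .
\]
In the $j$th expectation, only the Hoeffding component of $e^{itL_I}$ of order $j$ contributes. Its squared norm is $b_j=\binom mjp^j(1-p)^{m-j}$. Also $\sum_j2^{-j}b_j=(1-p/2)^m\le e^{-x/4}$. Cauchy--Schwarz therefore gives
\[
|\varphi(t)|\le e^{-x/4}+\sqrt{x\rho}\,e^{-x/8}+x\rho/2\le Ce^{-x/9}+x\rho/2 .
\]
If $t^2\le\rho^{-1/4}$, take $m=n$. Otherwise take $m=\lceil n\rho^{-1/4}/t^2\rceil$. Then $\rho^{-1/4}\le x\le\rho^{-1/4}+1$, because $t^2\le n$. In both cases Step~2 follows.

\emph{Step 3: the two halves.} We have $|\varphi(t)^2-e^{-t^2}|\le D(t)^2+2e^{-t^2/2}D(t)$. Let $|t|\le1/(16\rho)$. If $e^{-t^2/9}\ge\rho^{3/4}$, multiplying the bounds of Steps~1 and~2 gives $D(t)^2\le C\rho t^2e^{-t^2/20}$. Otherwise $|t|\ge1$, and Step~2 gives $D(t)^2\le C\rho^{3/2}$. By Esseen's smoothing inequality,
\[
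\BE(f^\circ)\le C\int_{|t|\le1/(16\rho)}\frac{|\varphi(t)^2-e^{-t^2}|}{|t|}\,dt+C\rho\le C\rho+C\rho^{3/2}\log(1/\rho)\le C\rho .\qed
\]

\subsection{Proof of Theorem~\ref{thm:lower}}
We hide a sign in a spiked Gaussian tensor and use that tensor to define $f$. The second-moment calculation is standard for spiked tensors \cite{PWB}. Here it is carried out conditionally on the data.

Choose $c_1>0$ with $\alpha(4c_1/(Rc_0))^{1/\alpha}\le\gamma/2$, and set
\[
\epsilon=c_0\log^{1-\alpha}n,\qquad k=\lceil c_1\log n\rceil,\qquad\tau=e^{-2/c_1},\qquad m=\Big\lceil\frac{16n\epsilon^2}{k\tau}\Big\rceil .
\]
Then $m\asymp n/\log^{2\alpha-1}n$ and $km\asymp n/\log^{2\alpha-2}n$. On $(\R^m)^k$ consider the norms $\|x\|_{(p)}=(k^{-1}\sum_{b\le k}|x_b|^p)^{1/p}$ for $p=1,2$. The parameters are $\theta=\epsilon x$ with $x\in\{\pm m^{-1/2}\}^{km}$. They have norm $\epsilon$ for both values of $p$.

\emph{The models.} For (i), use $\|\cdot\|_{(2)}$ and $W=\theta+\sqrt k\,\zeta$ with $\zeta\sim\mathcal N(0,I_{km})$. The noise is standard Gaussian for this Euclidean structure.

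For (ii), use $\|\cdot\|_{(1)}$. Draw $J$ uniformly from $[k]$ and, independently, $\zeta\sim\mathcal N(0,I_m)$. Let $W$ equal $k(\theta_J+\zeta)$ in block $J$ and zero elsewhere. Then $\E W=\theta$ and $V\le4\E\|W\|_{(1)}^2=4(m+\epsilon^2)$. A functional in the dual unit ball maps $W$ to $\langle u_J,\theta_J+\zeta\rangle$ with $\max_b|u_b|\le1$, so $\nu\le2$.

With probability $1-o(1)$, no block is drawn more than $4n/k$ times in model (ii). Thus in either model the sample can be simulated, up to total variation $o(1)$, from
\[
Y=\sqrt{4n/k}\,\theta+\mathcal N(0,I_{km}).
\]
It suffices to prove the lower bound $\frac12-o(1)$ for estimators based on $Y$.

\emph{The functionals.} For $y\in\R^m$, let $g(y)=y\sin(\pi|y|/2)/|y|$. Then $|g|\le1$ on $\R^m$, and $g(y)=y$ on the unit sphere. The map $g$ extends to an entire function with $|g(z)|\le2|z|e^{\pi|z|/2}$. For a $k$-linear form $T$ on $\R^m$, define
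\[
f_T(\theta)=\frac{a}{k^2\sqrt m}\,T[g(\theta_1/\epsilon),\dots,g(\theta_k/\epsilon)],\qquad a=e^{-\alpha w},\quad w=\Big(\frac{2k}{R\epsilon}\Big)^{1/\alpha}.
\]
The choice of $c_1$ gives $a\ge n^{-\gamma/2}$ for large $n$.

Suppose $\|T\|\le k^2\sqrt m$. The function $(t_1,\dots,t_j)\mapsto f_T(\theta+\sum_it_ih_i)$ is bounded by $a$ on $\R^j$. It is entire, of exponential type at most $2k\|h_i\|_{(1)}/\epsilon$ in $t_i$. Bernstein's inequality says that differentiating a bounded entire function of type $\varsigma$ multiplies its supremum on the real line by at most $\varsigma$. Applying it in each variable,
\[
\|\D^jf_T\|\le a(2k/\epsilon)^j=R^j(e^{-w}w^j)^\alpha\le R^j(j!)^\alpha .
\]
This holds in both norms, since $\|\cdot\|_{(1)}\le\|\cdot\|_{(2)}$.

\emph{A random choice of $T$.} Draw $x$ uniformly, and draw a uniform sign $\sigma$. Put
\[
T=\sigma\mu\,x_1\otimes\dots\otimes x_k+\Xi,\qquad\mu=\tau\sqrt m/4,
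\]
where $\Xi$ has independent standard normal entries. Given $x$, the observation $Y$ is independent of $(\sigma,\Xi)$.

For $q_b\in[-1,1]$ we have $1-\prod_bq_b\le\sum_b(1-q_b)$. The Sudakov--Fernique inequality therefore gives $\E\|\Xi\|\le k\sqrt m$. Also, $T[x_1,\dots,x_k]-\sigma\mu$ is standard normal and $\mu\to\infty$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:good}
\|T\|\le k^2\sqrt m\qquad\text{and}\qquad\sigma f_T(\epsilon x)\ge\frac{a\tau}{8k^2}\ge n^{-\gamma}.
\end{equation}

We claim that $(T,Y)$ carries almost no information about $\sigma$. Let $x,x'$ be independent draws from the posterior given $Y$, and let $q_b=\langle x_b,x_b'\rangle$. For either value of $\sigma$, the Gaussian likelihood ratio gives
\[
1+\E\,\chi^2\big(\mathcal L(T\mid Y,\sigma)\,\|\,\mathcal L(\Xi)\big)=\E\exp\Big(\mu^2\prod_{b\le k}q_b\Big).
\]
Each coordinate of $Y$ is a uniform sign times $\sqrt\lambda$ plus standard noise, where $\lambda=4n\epsilon^2/(km)\le\tau/4$. So $q_b$ is an average of $m$ independent signs, each with mean
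\[
\E\tanh^2(\sqrt\lambda\,Y_{11})\le\lambda(1+\lambda)\le\tau/2 .
\]
By Hoeffding's inequality and $\tau^k\le n^{-2}$,
\[
\E\exp\Big(\mu^2\prod_bq_b\Big)\le e^{\mu^2\tau^k}+2ke^{\mu^2-m\tau^2/8}=1+o(1).
\]
Thus the laws of $(T,Y)$ given $\sigma=1$ and given $\sigma=-1$ are at total variation distance $o(1)$.

The Bayes error for guessing $\sigma$ from $Y$, conditionally on $T$, is at most $1/2$ and has mean $1/2-o(1)$. We can therefore fix $T$ so that this error is $1/2-o(1)$ and \eqref{eq:good} has conditional probability $1-o(1)$. Conditioning on $T$ changes the prior on $x$ but not the law of $Y$ given $x$. On the event \eqref{eq:good}, an estimate of $f_T(\theta)$ with error below $n^{-\gamma}$ has sign $\sigma$. So every estimator has error at least $n^{-\gamma}$ with probability $1/2-o(1)$ under this prior.\qed

\subsection{Proof of Proposition~\ref{prop:rate}}
We use the random bumps of \cite{Nem,KZ} with a Gevrey cutoff. Constants depend on $\alpha$.

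For an integer $k\ge1$, let $b_i=\max\{k,i^\alpha k^{1-\alpha}\}$. This sequence is nondecreasing, $b_i\ge i$, and $\sum_i1/b_i\le\alpha/(\alpha-1)$. By \cite[Theorem~1.3.5]{Hor}, there is a smooth probability density supported in $[0,\sum_i1/b_i]$ whose $l$th derivative is bounded by $2^lb_1\cdots b_{l+1}$. Integrating and rescaling gives a smooth $\phi:\R\to[0,1]$ with $\phi(0)=1$, $\phi=0$ on $[1,\infty)$, and $|\phi^{(l)}|\le C^lb_1\cdots b_l$.

Put $\psi(x)=\phi(|x|^2)$. For $|x|\le1$ and $|h|=1$, the $j$th Taylor coefficient of $t\mapsto\psi(x+th)$ is at most
\[
\sum_{l\le j}3^l\sup|\phi^{(l)}|/l!\le C^jb_1\cdots b_j/j! .
\]
Polarization and $k^k/k!\le e^k$ then give
\[
\|\D^j\psi\|\le C_1^jb_1\cdots b_j\le e^{\alpha k}(C_1k^{1-\alpha})^j(j!)^\alpha .
\]

Let $\epsilon=\frac14\sqrt{d/N}$. By volume comparison, the ball of radius $2\epsilon$ contains $J\ge2^d$ points $x_i$ at mutual distances at least $\epsilon$. Take $k=\lceil(3C_1/\epsilon)^{1/(\alpha-1)}\rceil$ and, for signs $\sigma_i$,
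\[
f(x)=e^{-\alpha k}\sum_{i\le J}\sigma_i\,\psi\big(3(x-x_i)/\epsilon\big).
\]
The summands have disjoint supports, so $f$ satisfies \eqref{eq:gevrey} with $A=R=1$. Also $f(x_i)=\sigma_ie^{-\alpha k}$.

Let $p_i$ be the density of the sample at $\theta=x_i$, and $p_0$ its density at $\theta=0$. Then $\int p_i^2/p_0=e^{N|x_i|^2}\le e^{d/4}$. Averaging over independent uniform signs,
\[
\E\int\Big|\frac1J\sum_i\sigma_ip_i\Big|\le\frac1J\int\Big(\sum_ip_i^2\Big)^{1/2}\le\Big(\frac{e^{d/4}}{2^d}\Big)^{1/2}\le\frac13 .
\]
Fix signs for which the integral on the left is at most $1/3$. With $i$ uniform, every guess of $\sigma_i$ errs with probability at least $\frac12(1-\frac13)=\frac13$. An estimate with error below $e^{-\alpha k}$ would reveal $\sigma_i$, and $k\le C(n/d)^{1/(2\alpha-2)}$.\qed

\section{Proofs of Results in Section~\ref{sec:appl}}
\subsection{Proof of Proposition~\ref{prop:pilot}}
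We use Tikhomirov's theorem \cite[Theorem~1]{Tik} with $p=4$. Let $\zeta_1,\dots,\zeta_n$ be i.i.d., centered and isotropic in $\R^D$, with $n\ge2D$ and $\sup_{|u|=1}\E\langle\zeta_1,u\rangle^4\le B$. Then, with probability at least $1-1/D$,
\begin{equation}\label{eq:tik}
\Big\|\frac1n\sum_i\zeta_i\zeta_i^\top-I_D\Big\|\le C_B\Big\{\frac{\max_i|\zeta_i|^2}n+\sqrt{\frac Dn}\Big(1+\log^4\frac nD\Big)\Big\}.
\end{equation}

Leverages are invariant under invertible linear maps, so we may take $\Sigma=I_d$ and $X=Z$. Put $t=\sqrt{dn}$ and
\[
Z^-=Z\,\one\{|Z|^2\le t/2\},\qquad Z^+=Z\min\{1,\sqrt{2t}/|Z|\}.
\]
Let $\Sigma_\pm$ and $S_\pm$ be their population and sample Gram matrices. Since $\E|Z|^4\le K^4d^2$, Cauchy--Schwarz and Markov's inequality give
\[
\|\Sigma_\pm-I_d\|\le K^2\,\Pb(|Z|^2>t/2)^{1/2}\le2K^4\sqrt{d/n}.
\]

Write $c=c_K$ and $D=\lceil cn\rceil\le2cn$. Multiply $\Sigma_\pm^{-1/2}Z^\pm$ by an independent sign, and append $D-d$ further independent signs as coordinates. For small $c$, the resulting vector is centered and isotropic, has $B\le81K^4$, and has squared norm at most $4t+D\le6\sqrt c\,n$. The right side of \eqref{eq:tik} then tends to zero with $c$. So for $c$ small enough, with probability at least $1-2/(cn)$,
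\[
\|S_-^{}-I_d\|\le1/32\qquad\text{and}\qquad\|S_+-I_d\|\le1/32 .
\]
On this event we show $S_-\preceq\tilde\Sigma\preceq S_+$.

As long as $I$ contains every $i$ with $|Z_i|^2\le t/2$, each such point has leverage at most $\frac{32}{31}\cdot\frac t{2n}<\frac tn=\sqrt{d/n}$. By induction none of them is removed, so $\tilde\Sigma\succeq S_-$.

Let $\varrho=\max_{i\in I}|Z_i|^2$ at termination, and suppose $\varrho>2t$. Then $\tilde\Sigma\preceq\frac\varrho{2t}S_+$, so the point attaining the maximum has leverage at least $\frac{32}{33}\cdot\frac{2t}n>\frac tn$. This contradicts termination. Hence $Z_i=Z_i^+$ for all $i\in I$, and $\tilde\Sigma\preceq S_+$.\qed

\subsection{Proof of Theorem~\ref{thm:PM}}
Give the symmetric matrices the norm $H\mapsto\|\Sigma^{-1/2}H\Sigma^{-1/2}\|$. The estimator does not depend on the norm, so the norm may depend on $\Sigma$. In whitened coordinates, the dual unit ball is the convex hull of the matrices $\pm uu^\top$ with $|u|=1$. Hence $\nu\le K^4$.

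The norm of a symmetric matrix $G$ is at most $2\max_u|u^\top Gu|$ over a $\frac14$-net of the sphere with at most $9^d$ points. For the Gaussian matrix $G$, each $u^\top Gu$ is centered normal with variance at most $K^4$. Therefore $\Vg\le CK^4d$.

On $B(\Sigma,1/2)$ the whitened matrix has inverse of norm at most $2$. The $k$th derivative of $H\mapsto\eta_1^\top H^{-1}\eta_2$ is a sum of $k!$ products, each containing $k+1$ inverses. So \eqref{eq:gevrey} holds with $\alpha=1$ and $A=R=2$.

Proposition~\ref{prop:pilot} gives $r_n=1/32$ and $\delta_n\le C_K/n$. If $c_K$ is small, then $d\le c_Kn$ also gives $\lambda_n^2\le CK^4(d+s)/n\le32^{-2}$. Assumption~\ref{as:main} thus holds. The two claims follow from Theorem~\ref{thm:moment} with Chebyshev's inequality, and from Theorem~\ref{thm:BE}.\qed

\subsection{Proof of Theorem~\ref{thm:PP}}
For $\kappa'\ge\kappa$, use the linear coordinates
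\[
\bar H=\Sigma^{-1/2}H\Sigma^{-1/2},\qquad\bar b=\Sigma^{-1/2}(b-H\beta)/\kappa',
\]
and the norm $\max\{\|\bar H\|,|\bar b|\}$. In these coordinates $\theta=(I_d,0)$ and $W=(ZZ^\top,Z\varepsilon/\kappa')$. The previous proof and $\E|Z\varepsilon|^2\le\kappa^2d$ give $\nu\le K^4$ and $\Vg\le CK^4d$. So $\lambda_n\le1/32$ for small $c_K$. The functional is
\[
\eta^\top H^{-1}b=\eta^\top\beta+\kappa'(\Sigma^{-1/2}\eta)^\top\bar H^{-1}\bar b .
\]
On $B(\theta,1/2)$ its $k$th derivative has norm at most $\kappa'(k!\,2^{k+1}\cdot\frac12+k!\,2^k)$. Thus \eqref{eq:gevrey} holds with $\alpha=1$, $R=2$ and $A=2\kappa'$.

Neither $\hat f$ nor $f^\circ$ depends on $\kappa'$, so we may use two different values. First take $\kappa'=\kappa$. Then \eqref{eq:Hk} and \eqref{eq:oracleBE}, which do not involve the pilot, give
\[
\|f^\circ-\eta^\top\beta\|_2\le\frac{C_K\kappa}{\sqrt n},\qquad\BE(f^\circ)\le C_K\Big\{\Ln+\frac{\kappa^2}{\sigma_\beta^2}\Big(\frac1{\sqrt n}+\frac dn\Big)\Big\}.
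\]
Next take $\kappa'=64\kappa\sqrt d$. By Markov's inequality, $|n^{-1}\sum_iZ_i\varepsilon_i|\le\kappa\sqrt d$ with probability at least $1-1/n$. The untrimmed Gram matrix dominates $\tilde\Sigma$. So, on this event and that of Proposition~\ref{prop:pilot},
\[
|\Sigma^{-1/2}\tilde\Sigma(\hat\beta_{\rm ols}-\beta)|\le\frac{33}{31}\Big|\frac1n\sum_iZ_i\varepsilon_i\Big|\le\frac{\kappa'}{32}.
\]
Assumption~\ref{as:main} now holds with $r_n=1/32$ and $\delta_n\le C_K/n$. By \eqref{eq:rem},
\[
\|(\hat f-f^\circ)\one_\Ec\|_2\le2\kappa'n^{-2}\le128\kappa n^{-3/2}.
\]
Chebyshev's inequality and \eqref{eq:perturb} complete the proof.\qed

\subsection{Proof of Proposition~\ref{prop:nec}}
In the regression model $\sigma_\beta=1$. Let $e=\sup_\beta\BE(\tilde\beta_1)$. Consider the two priors with $\beta_1=\pm N^{-1/2}$ and $(\beta_2,\dots,\beta_d)\sim\mathcal N(0,tI)$. The event $\{\tilde\beta_1\le0\}$ shows that the resulting laws of the data are at total variation distance at least $2\Phi(1)-1-2e$.

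Write the design matrix as $(\mathbf x,\mathbf X)$, where $\mathbf x$ is its first column. Given the design, the response vector is $\mathcal N(\pm\mathbf x/\sqrt N,\ I+t\mathbf X\mathbf X^\top)$. The distance therefore equals
\[
\E\big[2\Phi(\sqrt{q_t/N})-1\big],\qquad q_t=\mathbf x^\top(I+t\mathbf X\mathbf X^\top)^{-1}\mathbf x .
\]
As $t\to\infty$, $q_t$ decreases to a $\chi^2$ variable with $(N-d+1)_+$ degrees of freedom. Let $y=\min\{1,(d-1)/N\}$. Since $z\mapsto\Phi(\sqrt z)$ is concave, Jensen's inequality gives
\[
e\ge\Phi(1)-\Phi(\sqrt{1-y})\ge\Phi'(1)\,y/2\ge y/9 .
\]

For the precision matrix, apply the same argument to the Gaussian vector $(Y,X)$ from the regression model with $d-1$ covariates. Its precision matrix $\Omega$ has $\Omega_{11}=1$, $\Omega_{12}=-\beta_1$ and $\Omega_{22}=1+\beta_1^2$. Under both priors,
\[
\sigma_\omega^2=\Omega_{11}\Omega_{22}+\Omega_{12}^2=1+2/N .
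\]
So $\Phi(1)$ above is replaced by $\Phi((1+2/N)^{-1/2})\ge\Phi(1)-1/(2N)$, which gives the second bound.\qed

\end{document}
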